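\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{thm0}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\fin}{^{\mathrm{fin}}}
\DeclareMathOperator{\Ini}{Ini}
\DeclareMathOperator{\Ter}{Ter}

\begin{document}
\title{Infinite Gammoids Are Not Minor-Closed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Afzali Borujeni, Law and M\"uller proved that the gammoids presented by digraphs without outgoing combs form a minor-closed class, and left open whether all infinite gammoids do. We show that they do not. Some locally finite digraph without two disjoint rays defines a strict gammoid with a contraction that is not a gammoid. By contrast, every finitary minor of a gammoid is a gammoid.

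We also disprove their conjecture that the alternating-comb-free gammoids are closed under duality, by an example of rank three. Finally, we construct a finitary gammoid whose dual is not a minor of any gammoid.
\end{abstract}

\section{Introduction}
The axioms of Bruhn et al.\ \cite{BDKPW} allow one to ask, of any familiar class of finite matroids, whether its infinite counterpart is still closed under minors and duality. For gammoids this study was begun by Afzali Borujeni, Law and M\"uller \cite{ALM1,ALM2}. Here we answer the main question that their work left open.

A \emph{dimaze} consists of a digraph and a chosen set of its sinks, called \emph{exits}. A set of vertices is \emph{linkable} if its members can be joined to exits by disjoint finite directed paths. When the linkable sets are the independent sets of a matroid, that matroid is a \emph{strict gammoid}, and its restrictions are \emph{gammoids} \cite{Mas72,Per68}. An \emph{outgoing comb} is a directed ray together with infinitely many disjoint non-trivial paths that leave it and end in exits.

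Finite gammoids are closed under minors and duality \cite{IP73,Mas72}. For infinite ones, the main theorem of \cite{ALM2} says that the gammoids presented by dimazes without outgoing combs form a minor-closed class. Whether this hypothesis can be dropped is posed there as an open question, and we know of no later progress on it. The answer is negative (Theorem~\ref{thm:main}).

\begin{thm0}\label{A}
The class of gammoids is not minor-closed. Indeed, there is a countable, locally finite dimaze without two disjoint rays that defines a strict gammoid $M$, together with a set $S$ such that $M/S$ is not a gammoid.
\end{thm0}

Thus the gammoids that have a presentation with at most $k$ disjoint outgoing combs form a minor-closed class if and only if $k=0$. The failure is not caused by the requirement that the whole dimaze define a matroid: $M/S$ is not a restriction of the system of linkable sets of any dimaze.

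Two further closure results are proved in \cite{ALM2}. Minors of finite rank of gammoids are gammoids, and so are all minors of finitary gammoids. The tools developed there, combined with a theorem of Carmesin \cite{Car}, yield a statement that contains both (Theorem~\ref{thm:finitary}).

\begin{thm0}\label{B}
The finitarisation of any minor of a gammoid is a gammoid. In particular, every finitary minor of a gammoid is a gammoid.
\end{thm0}

This is sharp as well. In the matroid $M/S$ of Theorem~\ref{A}, a set whose finite subsets are all independent can be made independent by removing at most one element (Proposition~\ref{pro:nearly}).

\medskip
The second part of the paper concerns duals. It is shown in \cite{ALM2} that the dual of a gammoid need not be a gammoid. Conjecture~3.23 of that paper proposes a remedy: the gammoids presented without \emph{alternating combs} (see Section~\ref{sec:link}) should be closed under duality. This is false (Theorem~\ref{thm:rank3}).

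\begin{thm0}\label{C}
There is a countable strict gammoid of rank three, presented without alternating combs, whose dual has no presentation without alternating combs.
\end{thm0}

In view of Theorem~\ref{A}, one might instead hope to recover duality by passing to the larger class of all minors of gammoids. This also fails, even for duals of finitary gammoids (Theorem~\ref{thm:dualminor}).

\begin{thm0}\label{D}
There is a finitary transversal matroid whose dual is not a minor of any gammoid.
\end{thm0}

Theorem~\ref{D} strengthens two examples of \cite{ALM2} at once: a finitary transversal matroid whose dual is not a \emph{strict} gammoid (Example~3.18), and a non-finitary gammoid whose dual is not a gammoid (Example~3.22).

\section{Preliminaries}
Digraphs have neither loops nor parallel edges. Paths and rays are directed, and paths are finite and may be trivial. We write $N^+_D[v]$ for the set consisting of $v$ and its out-neighbours in $D$, and put $\Nbb=\{0,1,2,\dots\}$. Results of \cite{ALM2} and \cite{Car} are numbered as in the arXiv versions.

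\subsection{Infinite matroids}
Matroids are meant in the sense of \cite{BDKPW}, where the following facts can be found. If $B$ is a base and $e\notin B$, then $B+e$ contains a unique circuit, and for $b\in B$ the set $B-b+e$ is a base exactly when $b$ lies in this circuit. Every minor of $M$ has the form $(M/S)|E$ with $S$ independent and disjoint from $E$. A set $I\subseteq E$ is independent in this minor if and only if $I\cup S$ is independent in $M$.

The \emph{finitarisation} $M\fin$ of a set system $M$ consists of the sets all of whose finite subsets belong to $M$. We call $M$ \emph{finitary} if $M=M\fin$. Matroids of finite rank are finitary, and so are minors of finitary matroids.

\subsection{Linkability system}\label{sec:link}
Let $(D,B_0)$ be a dimaze with vertex set $V$ and set of exits $B_0$. A \emph{linkage} is a set $\Pcal$ of disjoint paths ending in $B_0$. Its sets of first and last vertices are $\Ini(\Pcal)$ and $\Ter(\Pcal)$. We say that $\Pcal$ is \emph{from} $\Ini(\Pcal)$, and that it is \emph{onto} $B_0$ if $\Ter(\Pcal)=B_0$. The \emph{linkability system} $M_L(D,B_0)$ consists of the sets $\Ini(\Pcal)$. It need not be a matroid. If it is, then $(D,B_0)$ is a \emph{presentation} of each of its restrictions.

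An \emph{alternating comb} is built from an orientation of an undirected ray with infinitely many vertices of in-degree two. These vertices are joined to exits by disjoint, possibly trivial paths that have only their first vertices on the ray. As in \cite{ALM2}, a dimaze containing no alternating comb is \emph{$C^A$-free}, and so is any gammoid with such a presentation. We shall use three known results.

\begin{thm}[\cite{ALM1}]\label{thm:AC}
If $(D,B_0)$ is $C^A$-free, then $M_L(D,B_0)$ is a matroid, and its bases are the sets linkable onto $B_0$.
\end{thm}

\begin{thm}[{special cases of \cite[Corollary 1.2, Theorem 1.3]{Car}}]\label{thm:Car}
Let $(D,B_0)$ be a locally finite dimaze.
\begin{enumerate}
\item[(i)] If $D$ has no infinite set of disjoint rays, then $M_L(D,B_0)$ is a matroid.
\item[(ii)] If all finite subsets of $J$ are linkable, then there is a set of disjoint paths and rays, one starting at each vertex of $J$, in which all paths end in $B_0$.
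\end{enumerate}
\end{thm}

\begin{thm}[{\cite{Car}, \cite[Corollary 1.6, Lemma 2.14]{ALM2}}]\label{thm:fin}
For every dimaze $(D,B_0)$, the system $M_L(D,B_0)\fin$ is a strict gammoid.
\end{thm}

\section{Minor}
To show that a matroid is not a gammoid, we follow the plan of \cite[Example 3.22]{ALM2}. We fix a linkage of a base in a supposed presentation, and reroute it in infinitely many places at once so as to link a dependent set. The danger is that the rerouted paths join up into a ray.

The new observation is that the path of a base element can be shared by at most one of two unrelated reroutings. So at a fork of the matroid, at least one of the two branches is safe. Contraction can merge two paths into a single element, and thereby produce forks at which neither branch is safe.

\subsection{Shifting along a linkage}
We use the shifted dimaze of \cite{ALM2}, which goes back to Ardila and Ruiz \cite{AR10}. It is convenient to describe it through the matchings of Ingleton and Piff \cite{IP73}, written as maps.

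A \emph{routing} of $(D,B_0)$ is an injective map $f\colon V\setminus B_0\to V$ with $f(v)\in N^+_D[v]$ for all $v$. Its \emph{sources} are the vertices outside its image. The \emph{trajectory} of a source $v$ is the sequence $v,f(v),f^2(v),\dots$, which stops if it reaches an exit.

\begin{lem}\label{lem:routing}
The trajectories of a routing $f$ are disjoint, and each is a ray or a path ending in $B_0$. If the undirected graph with edges $vf(v)$ has only finite components, then they form a linkage onto $B_0$.
\end{lem}
\begin{proof}
Suppose that $f^i(v)=f^j(w)$ for sources $v,w$ and $i\le j$. Then $v=f^{j-i}(w)$ by injectivity, so $i=j$ and $v=w$. This gives the first assertion.

If all components are finite, then no trajectory is a ray. The successive preimages of an exit are distinct, because $f$ is undefined on exits. Hence they end in a source.
\end{proof}

Let $\Qcal$ be a linkage. Its routing $q$ sends each vertex of $V\setminus B_0$ that lies on $\Qcal$ to its successor there, and fixes the rest of $V\setminus B_0$. The set of sources of $q$ is
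\[ B_\Qcal:=\Ini(\Qcal)\cup(B_0\setminus\Ter(\Qcal)). \]
For $b\in\Ini(\Qcal)$, let $Q_b$ be the path of $\Qcal$ that starts at $b$.

\begin{defi}
The \emph{shifted dimaze} $(D_\Qcal,B_\Qcal)$ has vertex set $V$. The vertices of $B_\Qcal$ are sinks, and the edges leaving the other vertices are given by
\[ N^+_{D_\Qcal}[q(v)]=N^+_D[v]\qquad (v\in V\setminus B_0). \]
\end{defi}

The reverse of each path of $\Qcal$ is a path in $D_\Qcal$. Moreover, $g\mapsto g\circ q$ is a bijection from the routings of $(D_\Qcal,B_\Qcal)$ to those of $(D,B_0)$, and it preserves the set of sources.

For a linkage $\Wcal$ of the shifted dimaze, put $B_\Wcal:=\Ini(\Wcal)\cup(B_\Qcal\setminus\Ter(\Wcal))$. Let $\Qcal\cup\Wcal$ denote the undirected graph formed by the paths of both linkages.

\begin{lem}\label{lem:transfer}
If all components of $\Qcal\cup\Wcal$ are finite, then $B_\Wcal$ is linkable onto $B_0$ in $D$. This applies in particular if $\Wcal$ has only finitely many non-trivial paths.
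\end{lem}
\begin{proof}
Let $w$ be the routing of $\Wcal$ and let $f=w\circ q$. The set of sources of $f$ is $B_\Wcal$. For every $v$, the vertices $v$, $q(v)$ and $f(v)$ coincide or lie in one component of $\Qcal\cup\Wcal$. Now apply Lemma~\ref{lem:routing}.
\end{proof}

Let $B=\Ini(\Qcal)$. Call a vertex $e$ \emph{spanned} if $B+e$ is not linkable, and in that case put
\[ C(e):=\{b\in B: B-b+e\text{ is linkable in }(D,B_0)\}. \]
The next lemma is a form of Gr\"unwald's alternating walk argument \cite{Gru38}. It does not assume that $M_L(D,B_0)$ is a matroid.

\begin{lem}\label{lem:reach}
If $e$ is spanned, then $C(e)$ is the set of vertices of $B_\Qcal$ that can be reached from $e$ in $D_\Qcal$.
\end{lem}
\begin{proof}
Let $Y$ be the set of vertices reachable from $e$ in $D_\Qcal$. If $b\in Y\cap B_\Qcal$, then $B_\Qcal-b+e$ is linkable by Lemma~\ref{lem:transfer}. As $e$ is spanned, it follows that $b\in B$, and so $b\in C(e)$. In particular, every vertex of $Y\cap B_0$ lies on $\Qcal$.

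Conversely, suppose that $b\in C(e)\setminus Y$. The set $Y$ meets each path of $\Qcal$ in an initial segment. Let $X$ consist of the last vertices of those segments that are non-empty. If $v\in Y\setminus X$, then $v\notin B_0$ and $q(v)\in Y$, so that $N^+_D[v]=N^+_{D_\Qcal}[q(v)]\subseteq Y$. Hence every path in $D$ from $Y$ to $B_0$ meets $X$, and stays in $Y$ until it first does so.

The set $(B\cap Y)+e$ is contained in $B-b+e$, so it has a linkage. Cut each path of this linkage at its first vertex in $X$, and continue from there along $\Qcal$. Adding the paths of $\Qcal$ that avoid $Y$, we obtain a linkage from $B+e$, a contradiction.
\end{proof}

A \emph{route} is a path in $D_\Qcal$ from a spanned vertex $e$ to a vertex of $C(e)$. By Lemma~\ref{lem:reach}, there is a route from $e$ to each vertex of $C(e)$.

\begin{lem}\label{lem:routes}
Let $\pi$ be a route from $e$, and let $\pi'$ be a route from $e'$ to $b'$.
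\begin{enumerate}
\item[(i)] If $\pi$ meets $Q_b$, then $b\in C(e)$.
\item[(ii)] If $v$ lies on $\pi'$ and $q^k(v)$ lies on $\pi$ for some $k\ge0$, then $b'\in C(e)$.
\item[(iii)] If $\pi$ ends in $b$, with $b\notin C(e')$ and $b'\notin C(e)$, then no path of $\Qcal$ meets both routes.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), follow $\pi$ and then the reverse of $Q_b$, and apply Lemma~\ref{lem:reach}. For (ii), follow $\pi$ to $q^k(v)$, go backwards along $\Qcal$ to $v$, and continue along $\pi'$. For (iii), note that of two vertices on one path of $\Qcal$, one is the image of the other under a power of $q$, and apply (ii).
\end{proof}

\subsection{A contraction that is not a gammoid}
Define a dimaze $(D,B_0)$ as follows; see Figure~\ref{fig:block}. For $n\in\Nbb$ and $j\in\{1,2\}$, there are \emph{track vertices} $p_n,y_n^j,u_n^j,z_n^j$ and a further vertex $s_n$, with the edges
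\[ p_n\to y_n^j\to u_n^j\to z_n^j\to p_{n+1}\qquad\text{and}\qquad s_n\to u_n^j. \]
In addition, each track vertex $v$ sends an edge to an exit $\hat v$ of its own. There are no other vertices or edges.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,xscale=1.8,yscale=1.15]
\node (p) at (0,0) {$p_n$};
\node (y1) at (1,1) {$y_n^1$};
\node (u1) at (2,1) {$u_n^1$};
\node (z1) at (3,1) {$z_n^1$};
\node (y2) at (1,-1) {$y_n^2$};
\node (u2) at (2,-1) {$u_n^2$};
\node (z2) at (3,-1) {$z_n^2$};
\node (r) at (4,0) {$p_{n+1}$};
\node (s) at (2,0) {$s_n$};
\foreach \a/\b in {p/y1,y1/u1,u1/z1,z1/r,p/y2,y2/u2,u2/z2,z2/r,s/u1,s/u2}
  \draw[->] (\a) -- (\b);
\end{tikzpicture}
\caption{One block of $D$. Every vertex shown, except $s_n$, also has an edge to its own exit.}
\label{fig:block}
\end{figure}

The digraph $D$ is locally finite. Each of its rays contains all but finitely many of the vertices $p_n$, so no two rays are disjoint. By Theorem~\ref{thm:Car}(i), $M:=M_L(D,B_0)$ is a matroid. Put
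\[ S:=\{s_n:n\in\Nbb\},\qquad N:=M/S, \]
and let $B$ be the set of all track vertices other than the vertices $u_n^2$.

\begin{lem}\label{lem:circuits}
The set $S\cup B$ is linkable. For each $e\in B_0$, the set $B+e$ is dependent in $N$, and the set $C(e)$ of those $b\in B$ for which $B-b+e$ is independent in $N$ is given by
\begin{align*}
C(\hat p_n)&=\{p_n,y_n^1,y_n^2\}, & C(\hat y_n^j)&=\{y_n^j,u_n^1\},\\
C(\hat u_n^j)&=\{u_n^1,z_n^j\}, & C(\hat z_n^j)&=\{z_n^j,p_{n+1}\}.
\end{align*}
\end{lem}
\begin{proof}
The paths $v\hat v$ for $v\in B$ and $s_nu_n^2\hat u_n^2$ for $n\in\Nbb$ form a linkage $\Pcal$ from $S\cup B$.

Let $C$ be the set listed for $e$. We first check that $(S\cup C)+e$ is not linkable. For $e=\hat p_n$ and $e=\hat z_n^j$, it contains a track vertex and all its out-neighbours. In the other two cases it contains $s_n$ and $u_n^1$, whose paths must occupy both $u_n^1$ and $u_n^2$. If $e=\hat y_n^j$, then the path from $y_n^j$ cannot continue. If $e=\hat u_n^j$, then the path through $u_n^j$ cannot continue. Hence $B+e$ is dependent in $N$, and $C(e)\subseteq C$.

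Now let $e=\hat v$ and $b\in C$. Remove the path $b\hat b$ from $\Pcal$, add the trivial path $e$, and make the following change.
\begin{itemize}
\item If $b=v$, no change is needed.
\item If $b$ is an out-neighbour of $v$, continue the path through $v$ along $vb\hat b$.
\item Otherwise $b=u_n^1$ and $v\in\{y_n^2,u_n^2\}$. Send $s_n$ along $s_nu_n^1\hat u_n^1$, and if $v=y_n^2$, send $v$ along $y_n^2u_n^2\hat u_n^2$.
\end{itemize}
The result is a linkage from $S\cup(B-b+e)$.
\end{proof}

For a sequence $\sigma\in\{1,2\}^\Nbb$, let
\[ K_\sigma:=\{p_0\}\cup\bigcup_{n\in\Nbb}\{\hat p_n,\ \hat y_n^{\sigma_n},\ \hat u_n^{\sigma_n},\ \hat z_n^{\sigma_n},\ y_n^{3-\sigma_n}\}. \]

\begin{lem}\label{lem:K}
Every set $K_\sigma$ is dependent in $N$.
\end{lem}
\begin{proof}
A path from $p_0$ that avoids $K_\sigma-p_0$ is an initial segment of the ray
\[ R_\sigma:=p_0\,y_0^{\sigma_0}u_0^{\sigma_0}z_0^{\sigma_0}\,p_1\,y_1^{\sigma_1}u_1^{\sigma_1}z_1^{\sigma_1}\,p_2\cdots, \]
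so it does not end in an exit. Thus $K_\sigma$ is dependent in $M$, and hence in $N$.
\end{proof}

\begin{thm}\label{thm:main}
The matroid $N=M/S$ is not a restriction of the linkability system of any dimaze. In particular, it is not a gammoid.
\end{thm}
\begin{proof}
Suppose that $N$ is a restriction of $M_L(D',B_0')$, and fix a linkage $\Qcal$ from $B$ in $(D',B_0')$. Each element $e=\hat v$ is then spanned, and $C(e)$ is as in Lemma~\ref{lem:circuits}. All routes below are paths in $D'_\Qcal$.

For each $n$ and $j$, choose a route $\rho_n^j$ from $\hat u_n^j$ to $z_n^j$. We have $z_n^1\notin C(\hat u_n^2)$ and $z_n^2\notin C(\hat u_n^1)$. By Lemma~\ref{lem:routes}(iii), the routes $\rho_n^1$ and $\rho_n^2$ cannot both meet $Q_{u_n^1}$. So we can choose $\sigma\in\{1,2\}^\Nbb$ such that
\begin{equation}\label{eq:safe}
\rho_n^{\sigma_n}\text{ avoids }Q_{u_n^1}\text{ for every }n\in\Nbb.
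\end{equation}
We shall link $K_\sigma$ in $(D',B_0')$.

Write $R_\sigma=t_0t_1t_2\cdots$ and $e_i:=\hat t_i$. Put $b_i:=u_n^1$ if $t_i=u_n^2$, and $b_i:=t_i$ otherwise. Then $b_0,b_1,\dots$ are distinct elements of $B$, and
\[ C(e_i)=\begin{cases}\{b_i,b_{i+1},y_n^{3-\sigma_n}\}&\text{if }t_i=p_n,\\ \{b_i,b_{i+1}\}&\text{otherwise.}\end{cases} \]
Choose a route $\pi_i$ from $e_i$ to $b_{i+1}$ for each $i$, taking $\pi_i=\rho_n^{\sigma_n}$ when $b_i=u_n^1$. For $i<l$ we have $b_{l+1}\notin C(e_i)$, so $\pi_i$ and $\pi_l$ are disjoint by Lemma~\ref{lem:routes}(ii). Thus $\Wcal:=\{\pi_i:i\in\Nbb\}$ is a linkage in the shifted dimaze.

By Lemma~\ref{lem:routes}(i), a path of $\Qcal$ can meet two members of $\Wcal$ only if it is some $Q_{b_i}$ and the two routes are $\pi_{i-1}$ and $\pi_i$. By \eqref{eq:safe}, this does not happen when $b_i=u_n^1$. Hence each component of $\Qcal\cup\Wcal$ contains at most four routes, and is therefore finite. By Lemma~\ref{lem:transfer}, the set
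\[ \{e_0,e_1,\dots\}\cup\bigl(B\setminus\{b_1,b_2,\dots\}\bigr) \]
is linkable in $(D',B_0')$. It contains $K_\sigma$, contrary to Lemma~\ref{lem:K}.
\end{proof}

\subsection{Finitary minors}
Shifting along a linkage of a base does not affect the sets that have only finitely many elements outside that base. This is in essence Lemmas 2.7(i) and 2.12 of \cite{ALM2}. We give a short proof of the version we need, for an arbitrary dimaze $(D,B_0)$.

\begin{lem}\label{lem:finite}
Let $M_L(D,B_0)$ be a matroid, and let $\Qcal$ be a linkage such that $B_\Qcal$ is a base. If $I\setminus B_\Qcal$ is finite, then $I$ is linkable in $(D,B_0)$ if and only if it is linkable in $(D_\Qcal,B_\Qcal)$.
\end{lem}
\begin{proof}
A linkage from $I$ in $(D_\Qcal,B_\Qcal)$ has only finitely many non-trivial paths. So the `if' part follows from Lemma~\ref{lem:transfer}.

Now let $I$ be linkable in $(D,B_0)$. Call a linkage $\Pcal$ \emph{close} if $\Ini(\Pcal)$ is a base and the routing $p$ of $\Pcal$ agrees with $q$ at all but finitely many vertices. Adding trivial paths to $\Qcal$ gives a close linkage. Choose a close $\Pcal$ that minimises $|I\setminus\Ini(\Pcal)|$.

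Suppose that $e\in I\setminus\Ini(\Pcal)$. The circuit in $\Ini(\Pcal)+e$ has an element $b\notin I$. By Lemma~\ref{lem:reach}, there is a path $\pi$ from $e$ to $b$ in $D_\Pcal$. The proof of Lemma~\ref{lem:transfer} turns it into a linkage from the base $\Ini(\Pcal)-b+e$. This linkage differs from $\Pcal$ only in the finite component of $\Pcal\cup\{\pi\}$ that contains $\pi$. So it is close, contrary to the choice of $\Pcal$.

Hence $I\subseteq\Ini(\Pcal)$. The routing $p\circ q^{-1}$ of $(D_\Qcal,B_\Qcal)$ has all vertices of $I$ among its sources, and it moves only finitely many vertices. Its trajectories therefore link $I$.
\end{proof}

\begin{thm}\label{thm:finitary}
If $N'$ is a minor of a gammoid, then $(N')\fin$ is a gammoid.
\end{thm}
\begin{proof}
Write $N'=(M'/S')|E$, where $M'=M_L(D,B_0)$ is a matroid and $S'$ is independent. Extend $S'$ to a base, and let $\Qcal$ be a linkage from this base. By maximality, the base equals $B_\Qcal$.

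By Lemma~\ref{lem:finite}, a finite set $I\subseteq E$ is independent in $N'$ if and only if $I\cup S'$ is linkable in $(D_\Qcal,B_\Qcal)$. The vertices of $S'$ are exits there, so this holds if and only if $I$ is linkable in $(D_\Qcal-S',B_\Qcal\setminus S')$. Therefore
\[ (N')\fin=M_L(D_\Qcal-S',B_\Qcal\setminus S')\fin\,|\,E, \]
which is a gammoid by Theorem~\ref{thm:fin}.
\end{proof}

Our counterexample misses being finitary by the least possible margin.

\begin{pro}\label{pro:nearly}
Let $N$ be the matroid of Theorem~\ref{thm:main}. If all finite subsets of $J$ are independent in $N$, then $J$ can be made independent by deleting at most one element.
\end{pro}
\begin{proof}
Apply Theorem~\ref{thm:Car}(ii) to $S\cup J$ in the dimaze defining $M$. At most one of the resulting paths and rays is a ray. If there is one, cut it at a track vertex $v$ and append $\hat v$. Since $v$ is the only in-neighbour of $\hat v$, the only other path that could contain $\hat v$ is the trivial one. So $S\cup(J-\hat v)$ is linkable.
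\end{proof}

\section{Duality}
The shifted dimaze also restricts the possible presentations of dual matroids. We first use it to force an alternating comb into every presentation of the dual of a certain gammoid of rank three. We then return to the forks of the previous section, and show that even contraction cannot make both branches of every fork unsafe along all rays at once.

\subsection{Alternating combs and rank three}
Consider the dimaze with a set $Z$ of three exits, vertices $x_i$ for $i\in\Nbb$, and vertices $y_{ij}=y_{ji}$ for distinct $i,j\in\Nbb$. Each $x_i$ sends an edge to all three exits, and $y_{ij}$ sends edges to $x_i$ and $x_j$. Having only three exits, this dimaze is $C^A$-free. It defines a strict gammoid $M_3$ of rank three on its vertex set $E$. By Hall's theorem, the dependent $3$-subsets of $E\setminus Z$ are precisely the sets $L_{ij}:=\{x_i,x_j,y_{ij}\}$.

We shall twice use the following consequence of Ramsey's theorem.
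\begin{quote}
(R) If each member $i$ of an infinite set is assigned a set $\varphi(i)$ of at most two other members, then some infinite subset $J$ satisfies $\varphi(i)\cap J=\emptyset$ for all $i\in J$.
\end{quote}
Indeed, the graph that joins each $i$ to $\varphi(i)$ contains no $K_6$.

\begin{thm}\label{thm:rank3}
The matroid $M_3^*$ has no $C^A$-free presentation. Hence the class of $C^A$-free gammoids is not closed under duality.
\end{thm}
\begin{proof}
Suppose that $M_3^*=M_L(D,B_0)|E$ with $(D,B_0)$ being $C^A$-free. Let $\Qcal$ be a linkage from the base $B:=E\setminus Z$ of $M_3^*$. By Theorem~\ref{thm:AC}, $M_L(D,B_0)$ is a matroid and $B_\Qcal$ is one of its bases. We shall find two sets linkable onto $B_0$, one properly containing the other.

\medskip\noindent
\textbf{Claim 1.} \emph{For a $3$-set $K\subseteq B$, there are three disjoint paths from $Z$ to $K$ in $D_\Qcal$ if and only if $K$ is none of the sets $L_{ij}$.}

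The set $K$ is a base of $M_3$ if and only if $(B\setminus K)\cup Z$ is independent in $M_3^*$. By Lemma~\ref{lem:finite}, this means that $(B\setminus K)\cup Z$ is linkable in $(D_\Qcal,B_\Qcal)$. The vertices of $B$ are exits there, and by Lemma~\ref{lem:reach} no vertex of $Z$ reaches $B_\Qcal\setminus B$. This proves the claim.

\medskip
Let $H$ be the subdigraph of $D_\Qcal$ induced by the vertices reachable from $Z$. For $F\subseteq V(H)$, let $\partial F$ consist of the vertices of $F$ that lie in $Z$ or have an in-neighbour in $H-F$. Every path from $Z$ to $F$ meets $\partial F$. In particular, $\partial F\neq\emptyset$ if $F\ne\emptyset$. The sets $\partial(F\cap F')$ and $\partial(F\cup F')$ lie in $\partial F\cup\partial F'$, and their intersection lies in $\partial F\cap\partial F'$. Therefore
\begin{equation}\label{eq:submod}
|\partial(F\cap F')|+|\partial(F\cup F')|\le|\partial F|+|\partial F'|.
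\end{equation}
For $X\subseteq V(H)$, let $F(X)$ be the set of those $v\in V(H)$ for which every path from $Z$ to $v$ meets $X$. Then $\partial F(X)\subseteq X$.

\medskip\noindent
\textbf{Claim 2.} \emph{There are an infinite set $J\subseteq\Nbb$, vertices $a_i$, and pairwise disjoint subsets $F_i$ and $G_{ij}=G_{ji}$ of $V(H)$, for distinct $i,j\in J$, with the following properties.
\begin{enumerate}
\item[(a)] The set $F_{ij}:=F_i\cup F_j\cup G_{ij}$ satisfies $\partial F_{ij}=\{a_i,a_j\}$.
\item[(b)] There is a non-trivial path $\pi_{ij}$ from $a_i$ to $y_{ij}$ inside $F_i\cup G_{ij}$.
\end{enumerate}}

Fix a path from $Z$ to $x_i$, and let $a_i$ be its first vertex that lies on all paths from $Z$ to $x_i$. Put $F_i:=F(\{a_i\})$, so that $x_i\in F_i$ and $\partial F_i=\{a_i\}$. Any vertex $a$ that lies on all paths from $Z$ to $x_i$ belongs to $F_i$. Otherwise we could reach $a$ without meeting $a_i$, and continue to $x_i$ along the fixed path. Consequently,
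\begin{equation}\label{eq:max}
x_i\in F\text{ and }|\partial F|=1\quad\Longrightarrow\quad F\subseteq F_i.
\end{equation}
By Claim 1, the vertices $a_i$ are distinct.

By Claim 1 and Menger's theorem, some set $X_{ij}=X_{ji}$ of at most two vertices separates $L_{ij}$ from $Z$. Put $F_{ij}:=F(X_{ij})\cup F_i\cup F_j$. As $F(X_{ij})$ meets both $F_i$ and $F_j$, two applications of \eqref{eq:submod} give $|\partial F_{ij}|\le2$.

Let $i,j,k$ be distinct. The set $F_{ij}\cup F_{ik}$ contains $x_i,x_j,x_k$, so $|\partial(F_{ij}\cup F_{ik})|\ge3$. Now \eqref{eq:submod} and \eqref{eq:max} show that
\begin{equation}\label{eq:meet}
F_{ij}\cap F_{ik}=F_i.
\end{equation}
In particular, $a_i\in\partial F_{ij}\cup\partial F_{ik}$. So for each $i$ there is at most one $j$ with $a_i\notin\partial F_{ij}$. By (R), there is an infinite set $J$ such that $\partial F_{ij}=\{a_i,a_j\}$ for all distinct $i,j\in J$. From now on all indices lie in $J$.

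If $k\notin\{i,j\}$, then $a_k\notin F_{ij}$, since otherwise $\partial F_{ij}$ would separate $\{x_i,x_j,x_k\}$ from $Z$. For distinct $i,j,k,l$, it follows that $\partial(F_{ij}\cap F_{kl})=\emptyset$, and hence $F_{ij}\cap F_{kl}=\emptyset$. Together with \eqref{eq:meet}, this shows that the sets $F_i$ and $G_{ij}:=F_{ij}\setminus(F_i\cup F_j)$ are pairwise disjoint. Thus (a) holds.

For (b), take disjoint paths from $Z$ to $x_j$ and to $y_{ij}$, which exist by Claim 1. The first contains $a_j$. So the second avoids $F_j$ and contains $a_i$, after which it stays in $F_{ij}$. Let $\pi_{ij}$ be its segment from $a_i$ onwards. This is non-trivial: for $k\notin\{i,j\}$, Claim 1 applied to $\{x_i,x_k,y_{ij}\}$ gives $y_{ij}\notin F_{ik}$, whereas $a_i\in F_{ik}$.

\medskip\noindent
\textbf{Claim 3.} \emph{We may shrink $J$ to an infinite set so that, for distinct $i,j,k,l\in J$, no path of $\Qcal$ meets both $F_{ij}$ and $F_{kl}$.}

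If a path of $\Qcal$ meets $H$, then its vertices in $H$ form a terminal segment of its reverse. Call this path of $H$ a \emph{strand}. Strands are finite and disjoint, so we may assume that none contains two of the vertices $a_i$. If $a_i$ lies on a strand whose first vertex is in one of the sets $F_k$ or $G_{kl}$, let $\varphi(i)$ consist of the subscripts of that set other than $i$. Otherwise let $\varphi(i)=\emptyset$. Shrink $J$ according to (R).

Suppose that a strand meets the disjoint sets $F_{ij}$ and $F_{kl}$. We may assume that it does not start in $F_{kl}$. By (a) it then contains $a_k$ or $a_l$, say $a_k$. So it contains neither $a_i$ nor $a_j$, and must start in $F_{ij}$. But then $i$ or $j$ lies in $\varphi(k)$, a contradiction.

\medskip
We now build a sequence $i_0,i_1,\dots$ of distinct members of $J$, four terms at a time. Choose unused indices $j$ and $k$. The paths of $\Qcal$ that meet $\pi_{jk}$ or $\pi_{kj}$ cover a finite set $A$ of vertices. The sets $F_i\cup G_{ij}$, for varying $i$, are disjoint. So there is a further unused index $i$ such that $\pi_{ij}$ avoids $A$. Similarly, there is a further unused index $l$ such that $\pi_{lk}$ avoids $A$. Append $i,j,k,l$ to the sequence.

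By Claim 2, both
\[ \Wcal:=\{\pi_{i_ni_{n+1}}:n\in\Nbb\}\qquad\text{and}\qquad\Wcal':=\{\pi_{i_{n+1}i_n}:n\in\Nbb\} \]
are linkages in $(D_\Qcal,B_\Qcal)$. By Claim 3, a path of $\Qcal$ can meet two members of $\Wcal$ only if they are consecutive, and the same holds for $\Wcal'$. In each block $i,j,k,l$, no path of $\Qcal$ meets both $\pi_{ij}$ and $\pi_{jk}$, and none meets both $\pi_{kj}$ and $\pi_{lk}$. So all components of $\Qcal\cup\Wcal$ and of $\Qcal\cup\Wcal'$ are finite.

By Lemma~\ref{lem:transfer}, the sets $B_\Wcal$ and $B_{\Wcal'}$ are both linkable onto $B_0$. Since $\Ter(\Wcal)=\Ter(\Wcal')$, we have $B_\Wcal=B_{\Wcal'}+a_{i_0}$. By (b), $a_{i_0}$ is not a sink of $D_\Qcal$, so $a_{i_0}\notin B_{\Wcal'}$. This contradicts Theorem~\ref{thm:AC}.
\end{proof}

\subsection{Duals of finitary transversal matroids}
Let $E$ now consist of elements $x_n,z_n^j,c_n^j,d_n^j$ for $n\in\Nbb$ and $j\in\{1,2\}$. Let $T$ be the system of partial transversals of the family of sets
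\[ A(c_n^j):=\{c_n^j,x_n,z_n^j\},\qquad A(d_n^j):=\{d_n^j,z_n^j,x_{n+1}\}. \]
Regard these sets as exits, and direct an edge from each element to each set containing it. The resulting dimaze is locally finite and has no ray. So $T$ is a finitary gammoid by Theorem~\ref{thm:Car}.

Let $B$ consist of all the elements $x_n$ and $z_n^j$. Then $E\setminus B$ is a base of $T$, and $e\in E\setminus B$ can be exchanged for $b\in B$ exactly when $b\in A(e)$. Thus $B$ is a base of $T^*$, and the circuit of $T^*$ in $B+e$ is $A(e)$.

\begin{lem}\label{lem:K2}
For every $\sigma\in\{1,2\}^\Nbb$, the set $K'_\sigma:=\{x_0\}\cup\{c_n^{\sigma_n},d_n^{\sigma_n}:n\in\Nbb\}$ is dependent in $T^*$.
\end{lem}
\begin{proof}
Otherwise some base of $T$ avoids $K'_\sigma$. Adding $x_0$ to it creates a finite circuit $O$ of $T$ with $O\cap K'_\sigma=\{x_0\}$. No set $A(e)$ meets $O$ in a single element $v$, since a matching of $O-v$ would then extend to $O$. So $O$ contains $z_0^{\sigma_0}$, then $x_1$, then $z_1^{\sigma_1}$, and so on. This is impossible, as $O$ is finite.
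\end{proof}

\begin{thm}\label{thm:dualminor}
The matroid $T^*$ is not a minor of any gammoid.
\end{thm}
\begin{proof}
Suppose that $T^*=(M_L(D,B_0)/S)|E$ with $S$ linkable. Let $\Qcal$ be a linkage from $S\cup B$, with routing $q$. Each $e\in E\setminus B$ is spanned, and $C(e)\cap B=A(e)-e$. Fix routes $\pi(c_n^j)$ from $c_n^j$ to $z_n^j$, and $\pi(d_n^j)$ from $d_n^j$ to $x_{n+1}$. We say that these routes have \emph{level} $n$.

For $\sigma\in\{1,2\}^\Nbb$, let $\Wcal_\sigma$ be the sequence
\[ \pi(c_0^{\sigma_0}),\ \pi(d_0^{\sigma_0}),\ \pi(c_1^{\sigma_1}),\ \pi(d_1^{\sigma_1}),\ \dots \]
Lemma~\ref{lem:routes}(ii) has two consequences.
\begin{enumerate}
\item[(a)] If $v$ lies on a member of $\Wcal_\sigma$ and $q^k(v)$ lies on a different member, where $k\ge0$, then the second member is the successor of the first.
\item[(b)] If $v$ lies on $\pi(c_n^j)$ and $j\neq\sigma_n$, then none of $v,q(v),q^2(v),\dots$ lies on a member of $\Wcal_\sigma$.
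\end{enumerate}
By (a) with $k=0$, the members of $\Wcal_\sigma$ are disjoint, so they form a linkage in the shifted dimaze. Let $w_\sigma$ be its routing, and put $f_\sigma:=w_\sigma\circ q$. The sources of $f_\sigma$ include $S\cup K'_\sigma$, which is not linkable by Lemma~\ref{lem:K2}. Hence some trajectory $P_\sigma$ of $f_\sigma$ is a ray.

Say that $P_\sigma$ \emph{takes} a route $\pi$ of $\Wcal_\sigma$ at its vertex $v$ if $q(v)$ lies on $\pi$. In that case the next vertex $f_\sigma(v)$ also lies on $\pi$. If no route is taken at $v$, then the next vertex is $q(v)$. Forward orbits of $q$ are finite, and so are routes. Thus $P_\sigma$ takes routes infinitely often, but takes each one only finitely often. By (a), it takes all members of $\Wcal_\sigma$ from some point on, in their order.

For each $\sigma$, choose $m$ and a vertex $v$ at which $P_\sigma$ takes a route of level $m$. There are only countably many possibilities for $(m,\sigma_0,\dots,\sigma_m,v)$. So two distinct sequences $\sigma$ and $\tau$ give the same one. Let $n>m$ be least with $\sigma_n\ne\tau_n$.

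From $v$ onwards, $P_\sigma$ and $P_\tau$ agree up to the first vertex $v'$ at which one of them, say $P_\sigma$, takes a route of level at least $n$. This route is $\pi(c_n^{\sigma_n})$. By (b), applied to $\tau$ and $q(v')$, the trajectory $P_\tau$ continues from $v'$ with $q(v'),q^2(v'),\dots$ and takes no further route. It is therefore finite, a contradiction.
\end{proof}

\section{Open problems}
The dimaze of Theorem~\ref{thm:main} contains outgoing combs, as it must by \cite{ALM2}. It also contains alternating combs, for instance one running through the vertices $s_n$. We have not been able to decide whether these are necessary too.

\begin{que}
Is every minor of a $C^A$-free gammoid a gammoid?
\end{que}

Theorem~\ref{thm:rank3} refutes the conjecture of \cite{ALM2} as stated, but leaves a weaker form of it open.

\begin{que}
Is the dual of every $C^A$-free gammoid a gammoid? Is this true at least for gammoids of finite rank?
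\end{que}

Finally, we do not know whether Theorem~\ref{thm:finitary} has a counterpart for matroids whose duals are finitary.

\begin{que}
Is every cofinitary minor of a gammoid a gammoid?
\end{que}

\begin{thebibliography}{9}
\bibitem{ALM1} S.~H.~Afzali Borujeni, H.-F.~Law and M.~M\"uller, Infinite gammoids, \emph{Electron. J. Combin.} 22(1) (2015), P1.53.

\bibitem{ALM2} S.~H.~Afzali Borujeni, H.-F.~Law and M.~M\"uller, Infinite gammoids: minors and duality, \emph{Electron. J. Combin.} 22(4) (2015), P4.37; arXiv:1411.2277.

\bibitem{AR10} F.~Ardila and A.~Ruiz, When do two planted graphs have the same cotransversal matroid?, \emph{Bol. Soc. Mat. Mexicana} 16 (2010).

\bibitem{BDKPW} H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan, Axioms for infinite matroids, \emph{Adv. Math.} 239 (2013), 18--46.

\bibitem{Car} J.~Carmesin, Topological infinite gammoids, and a new Menger-type theorem for infinite graphs, \emph{Electron. J. Combin.} 25(3) (2018), P3.38; arXiv:1404.0151.

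\bibitem{Gru38} T.~Gr\"unwald, Ein neuer Beweis eines Mengerschen Satzes, \emph{J. London Math. Soc.} 13 (1938), 188--192.

\bibitem{IP73} A.~W.~Ingleton and M.~J.~Piff, Gammoids and transversal matroids, \emph{J. Combin. Theory Ser. B} 15 (1973), 51--68.

\bibitem{Mas72} J.~H.~Mason, On a class of matroids arising from paths in graphs, \emph{Proc. London Math. Soc.} (3) 25 (1972), 55--74.

\bibitem{Per68} H.~Perfect, Applications of Menger's graph theorem, \emph{J. Math. Anal. Appl.} 22 (1968), 96--111.
\end{thebibliography}

\end{document}
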